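\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\sS{\mathscr{S}}
\def\sD{\mathscr{D}}
\def\HS{\mathrm{HS}}
\def\ta{\tilde a}

\title{A Short Proof of Implementability for Non-Commutative\\
Potential Scattering of the Dirac Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small {\bf Abstract.}\quad
We consider the quantized Dirac field, in general dimension, in a scalar
potential which is switched on for a finite time and acts by Moyal
multiplication in space. Borris and Verch proved that the scattering
transformation is unitarily implementable in the vacuum representation, and
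that its derivative with respect to the coupling is induced by an essentially
selfadjoint operator. We give a short proof of their theorem which dispenses
with the Langmann--Mickelsson theorem and with the commutator estimates needed
to apply it. Shifting all time variables together exhibits each term of the
Dyson series as a superposition of first-order terms, and these are estimated
by integration by parts in a single variable.}

\section{Introduction}

A field theory on a non-commutative spacetime needs observables which are
labelled by elements of the spacetime algebra. Borris and Verch \cite{BV}
proposed to obtain them from scattering. One lets an element $c$ of the algebra
act on the Dirac field as an external potential $V$, and differentiates the
S-matrix with respect to the coupling, as in Bogoliubov's formula. They carried
this out on Moyal-Minkowski spacetime with commutative time, for
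$Vf=c\star f+f\star c$ and for $Vf=c\star f\star c$; see also the review
\cite{Ve}. Their main theorem \cite[Prop.~7.2, Prop.~7.3, Thm.~8.1]{BV} says
that the scattering transformation for $\lambda V$ is implemented by a unitary
$S_\lambda$ in the vacuum representation, and that there is an essentially
selfadjoint operator $\Phi(c)$ with
\[
\frac{d}{d\lambda}\Big|_{\lambda=0}S_\lambda\psi(f)S_\lambda^{-1}
=[i\Phi(c),\psi(f)]=\psi(VR_0f).
\]
Here $\psi$ is the free field and $R_0$ its causal propagator.

The difficulty is to show that the one-particle scattering operator $T$ has a
Hilbert--Schmidt part $p_+Tp_-$ between the negative and positive spectral
subspaces of the free Hamiltonian $H$. For local potentials, results of this
kind go back to Bellissard \cite{Be}, Ruijsenaars \cite{Ru} and Palmer
\cite{Pa}; see also \cite{Sc}. Langmann and Mickelsson \cite{LM} gave a simpler
and more general proof. They conjugate the dynamics by a succession of
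time-dependent unitaries, each of which lowers the order of the off-diagonal
part of the interaction in a filtered operator algebra. A related dressing of
the time evolution is used in \cite{DDMS} for electromagnetic potentials. The
proof in \cite{BV} invokes the theorem of \cite{LM} and verifies its
hypotheses, which involve all iterated commutators of the potential with $|H|$.

We use no conjugation of the dynamics, no filtration and no commutators with
$|H|$. The Hilbert--Schmidt estimate needs just two facts about the spatial
part $w$ of the interaction: $w$ is bounded, and $|H|^{-\nu}w$ is
Hilbert--Schmidt for some $\nu$. In each term of the Dyson series we integrate
first along the direction in which all times move together. This direction is
parallel to the boundary of the time-ordered region, so integration by parts
produces no boundary terms. Along it the operator product is merely conjugated
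by $e^{i\tau H}$, so only scalar functions are differentiated. The resulting
factor $|H|^{-\nu}$ falls on the leftmost $w$, and all other factors are
estimated in operator norm.

Estimating the Dyson series term by term, and exchanging time derivatives for
decay in energy, are ideas from the older literature just cited. In particular,
Palmer's hypotheses also involve about half as many time derivatives as there
are space dimensions. We claim no priority for these ideas, and have not made a
line-by-line comparison with those older proofs. Lemma~\ref{L_first} below is a
quantitative form of the computation which \cite[Prop.~7.3]{BV} uses for the
first-order term. Our point is that this one computation suffices for all
orders.

The article is arranged as follows. Sec.~2 fixes the notation for the free
field and states the Shale--Stinespring criterion. In Sec.~3 we obtain the
properties of the potentials by writing Moyal multiplication as an average of
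phase space translations. Sec.~4 expresses the scattering transformation by a
Dyson series. Sec.~5 contains the estimate and the proof of implementability
(Theorem~\ref{T_impl}). In Sec.~6 we construct $\Phi(c)$ and prove Bogoliubov's
formula (Theorem~\ref{T_Bog}). These two theorems make up the main theorem of
\cite{BV}, and no result of \cite{BV} or \cite{LM} is used in their proofs.
Sec.~7 has some closing remarks. Appendix~A, on which nothing else depends,
adds that $S_\lambda$ itself is differentiable at $\lambda=0$ for a suitable
choice of phases.

\section{The Dirac field}

Let $\gamma^0,\dots,\gamma^s$ be $N\times N$ Dirac matrices for Minkowski
spacetime $\bR^{1+s}$ of signature $(+,-,\dots,-)$, with $\gamma^0$ hermitean
and the others anti-hermitean. As in \cite{BV}, we assume that there is a
charge conjugation, i.e.\ an antiunitary involution $C$ of $\bC^N$ with
$C\gamma^\mu=-\gamma^\mu C$. Fix $m>0$. On $\cH=L^2(\bR^s,\bC^N)$, with scalar
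product linear in the second entry, put
\[
H=-i\sum_{l=1}^s\gamma^0\gamma^l\partial_l+\gamma^0m,\qquad E=|H|.
\]
In momentum space $H$ is multiplication by a hermitean matrix $H(k)$, affine in
$k$, and $E$ is multiplication by the scalar $E(k)=(|k|^2+m^2)^{1/2}$. Let
$p_\pm$ be the positive and negative spectral projections of $H$. Since
$CH=-HC$, we have $Cp_+=p_-C$ and $Ce^{itH}=e^{itH}C$.

Write $\sS=\sS(\bR^s,\bC^N)$. The test spinors are the elements of
$\sD=C_0^\infty(\bR,\sS)$. The free Dirac operator is
\[
D_0=-i\gamma^\mu\partial_\mu+m=\gamma^0(-i\partial_t+H),
\]
and its causal propagator (cf.\ \eqref{E_R} below) is
\begin{equation}\label{E_Q}
(R_0f)(t)=e^{-itH}Qf,\qquad Qf=i\int e^{itH}\gamma^0f(t)\,dt\qquad(f\in\sD).
\end{equation}
The image of $C_0^\infty(\bR^{1+s},\bC^N)$ under $Q$ is dense in $\cH$. Indeed,
if $v$ is orthogonal to it, the continuous function $t\mapsto e^{-itH}v$
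vanishes as a distribution, so $v=0$.

Let $\cF$ be the Fermionic Fock space over $p_+\cH$, with vacuum $\Omega$ and
creation and annihilation operators $A^+$, $A$. We identify the self-dual
CAR-algebra of $(\cH,C)$ with its vacuum representation. Its generators, and
the field operators, are
\[
B(v)=A^+(p_+v)+A(p_+Cv)\quad(v\in\cH),\qquad \psi(f)=B(Qf)\quad(f\in\sD).
\]
The map $v\mapsto B(v)$ is linear and norm continuous, $B(v)^*=B(Cv)$, and
$\{B(u)^*,B(v)\}=(u,v)$. Let $\cW$ be the span of the vectors
$\psi(f_1)\cdots\psi(f_l)\Omega$ with $l\ge0$ and
$f_j\in C_0^\infty(\bR^{1+s},\bC^N)$. (The signs in $H$ and the normalization
of the CAR differ from those in \cite{BV}. This has no effect on the arguments:
the estimates treat $p_+$ and $p_-$ alike and do not involve the sign of $m$.)

We use the standard criterion for implementability.

\begin{theorem}[Shale and Stinespring \cite{SS}, Araki \cite{Ar}]\label{T_SS}
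Let $T$ be a unitary on $\cH$ commuting with $C$. If $p_+Tp_-$ is
Hilbert--Schmidt, there is a unitary $S$ on $\cF$ with $SB(v)S^{-1}=B(Tv)$ for
all $v\in\cH$.
\end{theorem}

Since $p_-Tp_+=Cp_+Tp_-C$, the hypothesis is equivalent to the usual one, that
$[p_+,T]$ be Hilbert--Schmidt.

\section{The Moyal potentials}

Let $M$ be any real antisymmetric $s\times s$ matrix. With commutative time,
the Moyal product acts at each fixed time by
\[
(b\star g)(x)=(2\pi)^{-s}\iint b(x-Mu)\,g(x+y)\,e^{-iu\cdot y}\,du\,dy .
\]
Let $b\in\sS(\bR^s,\bR)$, and write $b(x)=\int\hat b(\xi)e^{i\xi\cdot x}d\xi$.
Inserting this expansion gives the familiar formulas
\begin{equation}\label{E_LR}
{\sf L}_bg:=b\star g=\int\hat b(\xi)U^+_\xi g\,d\xi,\qquad
{\sf R}_bg:=g\star b=\int\hat b(\xi)U^-_\xi g\,d\xi,
\end{equation}
where $(U^\pm_\xi g)(x)=e^{i\xi\cdot x}g(x\pm M\xi)$.

Let $c(t,x)=a(t)b(x)$ with $a\in C_0^\infty(\bR,\bR)$. The potentials of
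\cite{BV} all have the form $(Vf)(t)=\ta(t)\,{\sf v}f(t)$:
\[
\begin{array}{llll}
\text{(0)}&Vf=cf,&\ta=a,&{\sf v}=b,\\
\text{(i)}&Vf=c\star f+f\star c,\quad&\ta=a,&{\sf v}={\sf L}_b+{\sf R}_b,\\
\text{(ii)}&Vf=c\star f\star c,&\ta=a^2,\quad&{\sf v}={\sf L}_b{\sf R}_b.
\end{array}
\]
From now on $V$ is any of these, $w=\gamma^0{\sf v}$, and $\nu$ is a fixed
integer with $\nu>s/2$. The topology of $\sS$ is given by the norms
$\|g\|_{(r)}=\sum_{|\alpha|+|\beta|\le r}\|x^\alpha\partial^\beta g\|$.

\begin{lemma}\label{L_w}
\hfill
\begin{itemize}
\item[\rm(a)] $w$ is bounded and selfadjoint, and $Cw=-wC$.
\item[\rm(b)] $E^{-\nu}w$ is Hilbert--Schmidt.
\item[\rm(c)] $w$ and $e^{itH}$ are bounded with respect to each norm
$\|\cdot\|_{(r)}$, the latter locally uniformly in $t$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (0), ${\sf v}$ is ${\sf L}_b={\sf R}_b$ with $M=0$, so this case is
covered as well.

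(a) The $U^\pm_\xi$ are unitary. By the antisymmetry of $M$,
\[
(U^\pm_\xi)^*=U^\pm_{-\xi},\qquad U^+_\xi U^-_\eta=U^-_\eta U^+_\xi,\qquad
CU^\pm_\xi=U^\mp_{-\xi}C .
\]
As $\hat b$ is integrable and $\overline{\hat b(\xi)}=\hat b(-\xi)$, the
operators ${\sf L}_b$ and ${\sf R}_b$ are bounded and selfadjoint, commute with
each other, and satisfy $C{\sf L}_b={\sf R}_bC$. Hence ${\sf v}$ is bounded and
selfadjoint and commutes with $C$. It also commutes with $\gamma^0$, which
anticommutes with $C$.

(b) By \eqref{E_LR}, the momentum space kernels of ${\sf L}_b$ and ${\sf R}_b$
are $\hat b(k-u)e^{\pm iu\cdot Mk}$. Therefore
\[
\|E^{-\nu}{\sf L}_b\|_\HS^2=\|E^{-\nu}{\sf R}_b\|_\HS^2
=N\int|\hat b(\xi)|^2d\xi\int E(k)^{-2\nu}dk<\infty .
\]
The claim follows since ${\sf R}_b$ is bounded and $\gamma^0$ commutes with $E$.

(c) Conjugation by $U^\pm_\xi$ shifts $x$ and $\partial$ by constants linear in
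$\xi$. Thus $\|U^\pm_\xi g\|_{(r)}\le{\rm const}\,(1+|\xi|)^r\|g\|_{(r)}$, which
is integrable against $|\hat b(\xi)|$. For $e^{itH}$, use the Leibniz rule in
momentum space and the bound $\|\partial_k^\alpha e^{itH(k)}\|\le|t|^{|\alpha|}$,
which follows from Duhamel's formula because $H(k)$ is hermitean and affine in
$k$, with $\|\partial_{k_l}H(k)\|=1$.
\end{proof}

\section{The scattering transformation}

For $\lambda\in\bR$, the perturbed Dirac operator is
$D_{\lambda V}=D_0+\lambda V=\gamma^0(-i\partial_t+H+\lambda\ta(t)w)$. Put
$w(t)=e^{itH}we^{-itH}$. The Dyson series gives a unitary propagator $U(t,t')$
which solves
\begin{equation}\label{E_U}
i\partial_tU(t,t')=\lambda\ta(t)w(t)U(t,t'),\qquad U(t',t')=1
\end{equation}
in the strong sense \cite[Thm.~X.69]{RS}. It commutes with $C$, because $iw(t)$
does. Choose $t_\pm$ with $\operatorname{supp}\ta\subset(t_-,t_+)$. The
one-particle scattering operator is
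\begin{equation}\label{E_Dyson}
\begin{split}
T_\lambda&=U(t_-,t_+)=1+\sum_{j\ge1}\lambda^jT^{(j)},\\
T^{(j)}&=i^j\int_{t_1<\dots<t_j}\ta(t_1)\cdots\ta(t_j)\,
w(t_1)\cdots w(t_j)\,d^jt .
\end{split}
\end{equation}
The integrals are strong, and the series converges in operator norm.

In \cite{BV} the scattering transformation $\beta_{\lambda V}$ is defined
through the fundamental solutions, so we check that it is induced by
$T_\lambda$. By Lemma~\ref{L_w}(c), the $j$-th term of the Dyson series for
$U(t,t')$ has norm at most ${\rm const}^j/j!$ with respect to
$\|\cdot\|_{(r)}$, for each $r$. So $U(t,t')$ preserves $\sS$. By \eqref{E_U},
the solutions of $D_{\lambda V}\varphi=0$ in $C^\infty(\bR,\sS)$ are exactly the
functions $\varphi(t)=e^{-itH}U(t,0)g$ with $g\in\sS$. Variation of constants
then gives the unique fundamental solutions which vanish at early $(+)$ or late
$(-)$ times:
\begin{equation}\label{E_R}
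(R^\pm_{\lambda V}f)(t)=i\int_{\mp\infty}^te^{-itH}U(t,t')e^{it'H}\gamma^0f(t')\,dt'
\qquad(f\in\sD).
\end{equation}
Put $R_{\lambda V}=R^+_{\lambda V}-R^-_{\lambda V}$. Written out on generators,
the definition in \cite{BV} is
\[
\beta_{\lambda V}(\psi(f))=\psi(f^-),
\]
where $f^+,f^-\in\sD$ are supported in $t>t_+$ and $t<t_-$ respectively, and
satisfy $R_0f^+=R_0f$ and $R_{\lambda V}f^-=R_{\lambda V}f^+$.

\begin{lemma}\label{L_beta}
Such $f^\pm$ exist for every $f\in\sD$, and
$\beta_{\lambda V}(\psi(f))=B(T_\lambda Qf)$.
\end{lemma}

\begin{proof}
For $f^\pm$ with these supports, \eqref{E_R} gives
$(R_{\lambda V}f^\pm)(t)=e^{-itH}U(t,t_\pm)Qf^\pm$. So the two conditions say
that $Qf^+=Qf$ and $Qf^-=T_\lambda Qf$. They can be met, because every
$g\in\sS$ equals $Qh$ for $h(t)=-i\chi(t)\gamma^0e^{-itH}g$, where
$\chi\in C_0^\infty(\bR)$ is any function of integral $1$.
\end{proof}

Thus $\beta_{\lambda V}$ is the automorphism $B(v)\mapsto B(T_\lambda v)$.

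\section{Implementability in the vacuum representation}

We begin with an estimate for operators of the form of a first-order term.

\begin{lemma}\label{L_first}
Let $X$ be a bounded operator such that $E^{-\nu}X$ is Hilbert--Schmidt, and
let $g\in C_0^\infty(\bR)$. Then $Y=\int g(\tau)e^{i\tau H}Xe^{-i\tau H}d\tau$
satisfies
\[
\|p_+Yp_-\|_\HS\le\|g^{(\nu)}\|_{L^1}\,\|E^{-\nu}X\|_\HS .
\]
\end{lemma}

\begin{proof}
Let $z(k,u)$ be the square integrable momentum space kernel of
$p_+E^{-\nu}Xp_-$. Since $Hp_\pm=\pm Ep_\pm$, the operator $E^{-\nu}p_+Yp_-$ has
the kernel $z(k,u)\int g(\tau)e^{i\tau(E(k)+E(u))}d\tau$. Multiply this kernel by
$E(k)^\nu$. Integration by parts shows that
\[
E(k)^\nu\,\Big|\int g(\tau)e^{i\tau(E(k)+E(u))}d\tau\Big|
\le\frac{E(k)^\nu}{(E(k)+E(u))^\nu}\,\|g^{(\nu)}\|_{L^1}
\le\|g^{(\nu)}\|_{L^1}.
\]
So the new kernel defines an operator with Hilbert--Schmidt norm at most
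$\|g^{(\nu)}\|_{L^1}\|E^{-\nu}X\|_\HS$. This operator is $p_+Yp_-$, because
$E^{-\nu}$ is injective.
\end{proof}

\begin{theorem}\label{T_impl}
Let $V$ be any of the potentials {\rm(0), (i), (ii)}, and put
$\kappa=\max_{0\le l\le\nu}\|\ta^{(l)}\|_{L^1}$.
\begin{itemize}
\item[\rm(a)] For every $j\ge1$,
\[
\|p_+T^{(j)}p_-\|_\HS\le\frac{j^\nu\kappa^j}{j!}\,\|w\|^{j-1}\,\|E^{-\nu}w\|_\HS .
\]
\item[\rm(b)] For every $\lambda\in\bR$, the operator $p_+T_\lambda p_-$ is
Hilbert--Schmidt, and there is a unitary $S_\lambda$ on $\cF$ with
\[
S_\lambda\psi(f)S_\lambda^{-1}=\beta_{\lambda V}(\psi(f))\qquad(f\in\sD).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) In \eqref{E_Dyson} substitute $t_l=\tau+r_l$, where $\tau$ ranges over all
of $\bR$ and $0=r_1<r_2<\dots<r_j$. The Jacobian is $1$, and we get
\[
T^{(j)}=i^j\int_{0<r_2<\dots<r_j}
\Big(\int g_r(\tau)\,e^{i\tau H}X_re^{-i\tau H}\,d\tau\Big)\,dr_2\cdots dr_j,
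\]
where
\[
g_r(\tau)=\ta(\tau+r_1)\cdots\ta(\tau+r_j),\qquad X_r=w\,w(r_2)\cdots w(r_j).
\]
(For $j=1$ there is no outer integral.) Clearly
$\|E^{-\nu}X_r\|_\HS\le\|E^{-\nu}w\|_\HS\|w\|^{j-1}$. Apply Lemma~\ref{L_first}
to the inner integral, use the triangle inequality for the outer one, and
return to the variables $t_l$. This yields
\[
\|p_+T^{(j)}p_-\|_\HS\le\|E^{-\nu}w\|_\HS\|w\|^{j-1}
\int_{t_1<\dots<t_j}
\big|(\partial_{t_1}+\dots+\partial_{t_j})^\nu\,\ta(t_1)\cdots\ta(t_j)\big|\,d^jt .
\]
The integrand is symmetric, so the integral is $1/j!$ times the integral over
$\bR^j$. The derivative is a sum of $j^\nu$ products, each of $L^1$-norm at most
$\kappa^j$. This proves (a).

(b) By (a) and Lemma~\ref{L_w}, the series
$p_+T_\lambda p_-=\sum_{j\ge1}\lambda^jp_+T^{(j)}p_-$ converges in
Hilbert--Schmidt norm for every $\lambda$. Theorem~\ref{T_SS} and
Lemma~\ref{L_beta} now give $S_\lambda$.
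\end{proof}

\section{Bogoliubov's formula}

Put
\[
K=-iT^{(1)}=\int\ta(t)\,w(t)\,dt .
\]
By Lemma~\ref{L_w}(a), $K$ is bounded and selfadjoint with $CK=-KC$. By
Theorem~\ref{T_impl}(a), $p_+Kp_-$ is Hilbert--Schmidt, and hence so is
$[p_+,K]$. The operator $\Phi(c)$ is the normal-ordered second quantization of
$K$. Its construction is standard \cite{Ar,Lu,CR}; we include it in order to
obtain the domain $\cW$.

\begin{theorem}\label{T_Bog}
Let $V$ be any of the potentials {\rm(0), (i), (ii)}. There is an operator
$\Phi(c)$, defined on the vectors of finite particle number and essentially
selfadjoint on $\cW$, such that $(\Omega,\Phi(c)\Omega)=0$ and
\[
\frac{d}{d\lambda}\Big|_{\lambda=0}\beta_{\lambda V}(\psi(f))
=\frac{d}{d\lambda}\Big|_{\lambda=0}S_\lambda\psi(f)S_\lambda^{-1}
=\psi(VR_0f)=[i\Phi(c),\psi(f)]
\]
for all $f\in\sD$. The derivatives exist in operator norm, and the last
equality holds on all vectors of finite particle number.
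\end{theorem}

\begin{proof}
By \eqref{E_Dyson}, $T_\lambda=1+i\lambda K+O(\lambda^2)$ in norm. So both
derivatives exist and equal $B(iKQf)$. By \eqref{E_Q},
\[
iKQf=i\int e^{itH}\gamma^0\,\ta(t)\,{\sf v}\,e^{-itH}Qf\,dt=Q(VR_0f).
\]
It remains to find $\Phi=\Phi(c)$ with
\begin{equation}\label{E_comm}
[\Phi,B(v)]=B(Kv)\qquad(v\in\cH).
\end{equation}

Let $\{e_j\}$ be an orthonormal basis of $p_+\cH$, and put $Z_{jk}=(e_j,KCe_k)$.
This matrix is square summable because $p_+Kp_-$ is Hilbert--Schmidt, and it is
antisymmetric because $K=K^*$ and $CK=-KC$. On vectors of finite particle
number define
\[
P=\tfrac12\sum_{j,k}Z_{jk}A^+(e_j)A^+(e_k),\qquad
\Phi=d\Gamma(p_+Kp_+)+P+P^* .
\]
Here $P$ is exterior multiplication by a fixed two-particle vector. Thus $\Phi$
is symmetric and $(\Omega,\Phi\Omega)=0$. Let $\cF_l$ be the space of vectors
with at most $l$ particles. Then there is a constant $\rho$ such that
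\begin{equation}\label{E_bound}
\Phi\cF_l\subset\cF_{l+2},\qquad
\|\Phi\chi\|\le\rho\,(l+2)\|\chi\|\quad(\chi\in\cF_l).
\end{equation}

For $h\in p_+\cH$ the CAR give $[P,A^+(h)]=0$ and $[P,A(h)]=A^+(p_+KCh)$. The
adjoint of the second relation is $[P^*,A^+(h)]=A(p_+CKh)$. Hence
\[
[\Phi,B(h)]=A^+(p_+Kh)+A(p_+CKh)=B(Kh).
\]
Taking adjoints gives the same relation with $Ch$ in place of $h$, and
\eqref{E_comm} follows by linearity.

By \eqref{E_bound}, $\|\Phi^r\chi\|\le(\rho(l+2))^r\,r!\,\|\chi\|$ for
$\chi\in\cF_l$. So $\Phi$ is essentially selfadjoint on $\bigcup_l\cF_l$ by
Nelson's analytic vector theorem \cite[Thm.~X.39]{RS}. Finally, $Q$ maps
$C_0^\infty(\bR^{1+s},\bC^N)$ onto a dense subspace of $\cH$, so $\cW\cap\cF_l$
is dense in $\cF_l$. As $\Phi$ is bounded on each $\cF_l$, its restriction to
$\cW$ has the same closure as $\Phi$.
\end{proof}

\section{Conclusion and outlook}

The Moyal product entered only through Lemma~\ref{L_w}, and the estimate of
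Sec.~5 used only that $w$ is bounded and $E^{-\nu}w$ is Hilbert--Schmidt. The
estimate therefore holds for every interaction $\ta(t)w$ with these two
properties, local or not. It does rely on time ordering. The argument does not
cover non-commutative time, for which scattering operators of approximating
potentials are constructed by other means in \cite{LV}.

\appendix

\section{The derivative of the S-matrix}

In \cite{BV} the relation $\Phi(c)=-i\,dS_\lambda/d\lambda|_{\lambda=0}$ is
established in the sense of derivations, as in Theorem~\ref{T_Bog}. The bounds
of Sec.~5 show that it also holds literally.

\begin{proposition}
The phases of the $S_\lambda$ can be chosen so that
$S_\lambda\chi=\chi+i\lambda\Phi(c)\chi+O(\lambda^2)$ for every $\chi\in\cW$.
\end{proposition}

\begin{proof}
Put $v_j=Ce_j$, so that $B(v_j)=A(e_j)$, and let
$\|X\|_*=\|X\|+\|p_+Xp_-\|_\HS$. Treating the creation and annihilation parts
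separately, and using $\sum_j\|A(Ye_j)\zeta\|^2=(\zeta,d\Gamma(YY^*)\zeta)$ with
$Y=p_+CXCp_+$, we find
\begin{equation}\label{E_sum}
\Big(\sum_j\|B(Xv_j)\zeta\|^2\Big)^{1/2}\le\sqrt2\,\|X\|_*\|\zeta\|
\qquad(\zeta\in\cF_2).
\end{equation}
Let $\xi=\Omega+i\lambda\Phi\Omega$. Since $B(v_j)\Omega=0$, \eqref{E_comm} gives
$B(v_j)\Phi\Omega=-B(Kv_j)\Omega$, and so
\[
B(T_\lambda v_j)\xi
=B\big((T_\lambda-1-i\lambda K)v_j\big)\Omega
+i\lambda B\big((T_\lambda-1)v_j\big)\Phi\Omega .
\]
By \eqref{E_Dyson} and Theorem~\ref{T_impl}(a),
$\|T_\lambda-1\|_*=O(\lambda)$ and
$\|T_\lambda-1-i\lambda K\|_*=O(\lambda^2)$. Put $\eta=S_\lambda^{-1}\xi$. The
number operator is at least $1$ on $\Omega^\perp$, so \eqref{E_sum} implies
\[
\|\eta-(\Omega,\eta)\Omega\|^2\le\sum_j\|A(e_j)\eta\|^2
=\sum_j\|B(T_\lambda v_j)\xi\|^2=O(\lambda^4).
\]
Choose the phase of $S_\lambda$ so that $(\Omega,\eta)\ge0$. Since
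$\|\eta\|=\|\xi\|=1+O(\lambda^2)$, we get $\eta=\Omega+O(\lambda^2)$, that is,
$S_\lambda\Omega=\xi+O(\lambda^2)$. For general $\chi\in\cW$, expand
\[
S_\lambda B(u_1)\cdots B(u_l)\Omega
=B(T_\lambda u_1)\cdots B(T_\lambda u_l)S_\lambda\Omega
\]
to first order in $\lambda$ and use \eqref{E_comm}.
\end{proof}

\end{document}
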